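\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\CC{\mathbb C}\def\RR{\mathbb R}
\def\CO{\mathcal O}\def\cW{\mathcal W}\def\CS{\mathcal S}\def\CZ{\mathcal Z}
\def\hG{\widehat G}\def\hM{\widehat M}\def\hP{\widehat P}\def\hU{\widehat U}
\def\fg{\widehat{\mathfrak g}}\def\fm{\widehat{\mathfrak m}}
\def\fp{\widehat{\mathfrak p}}\def\fu{\widehat{\mathfrak u}}
\def\fh{\mathfrak h}\def\fk{\mathfrak k}\def\fn{\mathfrak n}\def\fv{\mathfrak v}
\def\Ad{\mathrm{Ad}}\def\Fr{\mathrm{Fr}}\def\Hom{\mathrm{Hom}}\def\RHom{\mathrm{RHom}}
\def\RG{\mathrm R\Gamma}\def\End{\mathrm{End}}\def\Rep{\mathrm{Rep}}
\def\IndCoh{\mathrm{IndCoh}}\def\Eis{\mathrm{Eis}}\def\LLC{\mathrm{LLC}}
\def\Sym{\mathrm{Sym}}\def\vol{\mathrm{vol}}\def\re{\mathrm{re}}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\PGL{\mathrm{PGL}}
\def\Xnr{\mathfrak X_{\mathrm{nr}}}

\newtheorem{thm}{Theorem}[section]
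\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Generic categorical local Langlands via leading coefficients]{The generic categorical local Langlands correspondence\\ via leading coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Helm, Solleveld and Xu embedded the generic Bernstein blocks of a quasi-split $p$-adic group into ind-coherent sheaves on the stack of $L$-parameters, compatibly with Whittaker data and parabolic induction. We give a short proof of their theorem. It uses no earlier case of the categorical correspondence, no reduction to the unipotent block, and no presentation of a Hecke algebra.

The two endomorphism algebras to be compared act on the same ring of Laurent polynomials. Bruhat filtrations make both actions triangular, and a rank one calculation matches their leading coefficients. An elementary lemma then shows that the algebras are equal.
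\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview and main results}
Let $G$ be a quasi-split connected reductive group over a non-archimedean local field $F$. The classical local Langlands correspondence attaches $L$-parameters to irreducible representations of $G$. Its categorical refinement \cite{BCHN,FS,Hel,Zhu1} treats the whole derived category $\Rep(G)$ of smooth complex representations, and replaces parameters by sheaves on their moduli stack $X_G$.

A parabolic subgroup $Q$ with Levi factor $L$ gives maps $X_L\xleftarrow{r}X_Q\xrightarrow{\pi}X_G$ and a spectral induction functor $\Eis_Q=\pi_*r^*$. Fix a Whittaker datum, and let $\cW_L$ be the resulting Gelfand--Graev representation of $L$.

\begin{conj}\label{conj}
There are fully faithful functors $\LLC_L:\Rep(L)\to\IndCoh(X_L)$, one for each standard Levi subgroup $L$, such that $\LLC_L(\cW_L)\cong\CO_{X_L}$ and $\LLC_G\circ i_Q^G\cong\Eis_Q\circ\LLC_L$.
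\end{conj}

A Bernstein block $\Rep(G)_{[M,\sigma]}$ is \emph{generic} if the supercuspidal representation $\sigma$ is generic. We reprove the main results of Helm, Solleveld and Xu \cite{HSX}, which establish the conjecture for such blocks.

\begin{thm}\label{thm:list}
Let $G$ be one of the quasi-split $p$-adic groups
\[
\GL_n,\ \SL_n,\ \PGL_n,\ \mathrm U_n,\ \mathrm{Sp}_{2n},\ \mathrm{SO}_n,\ \mathrm{SO}^*_{2n},\ \mathrm{GSpin}_n,\ \mathrm{GSpin}^*_{2n},\ G_2,
\]
where $*$ marks the non-split forms. Then Conjecture \ref{conj} holds on the generic blocks.
\end{thm}

The list matters only as a source of parameters for generic supercuspidal representations. The categorical statement holds for every $G$ and $F$. Write $X_L^\phi$ for the connected component of $X_L$ containing $\phi$.

\begin{thm}\label{thm:block}
Let $\sigma$ be a generic supercuspidal representation of a Levi subgroup $M$ of $G$. Let $\phi$ be a supercuspidal parameter for $M$ that is Langlands compatible with $\sigma$ (Definition \ref{def:compatible}). For the Levi subgroups $L\supset M$ there are colimit-preserving, fully faithful functors
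\[
\LLC_L:\Rep(L)_{[M,\sigma]}\longrightarrow\IndCoh(X_L^\phi)
\]
such that
\begin{enumerate}
\item $\LLC_L\big(\cW_L^{[M,\sigma]}\big)\cong\CO_{X_L^\phi}$;
\item $\LLC_{L'}\circ i_Q^{L'}\cong\Eis_Q\circ\LLC_L$ for every parabolic subgroup $Q$ of $L'$ with Levi factor $L$.
\end{enumerate}
\end{thm}

If $G$ has a weak generic supercuspidal correspondence, these functors assemble over all generic blocks (Theorem \ref{thm:global}).

\subsection{Strategy and further technical results}
Let $A$ be the ring of functions on the variety of unramified twists of $\sigma$, and let $W$ be the stabilizer of this variety in $N_G(M)/M$. A parabolic subgroup $P$ with Levi factor $M$ gives a progenerator $\Pi_P$ of the block and a coherent Springer sheaf $\CS_P$. As in \cite{BCHN,HSX}, the task is to identify their endomorphism algebras.

Both $\Hom(\cW_G,\Pi_P)$ and $\Hom(\CO,\CS_P)$ are free of rank one over $A$, so both algebras act on $A$. We show that they act faithfully and by the same set of operators (Theorem \ref{thm:compare}). There are three steps.
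\begin{enumerate}
\item On each side, the Bruhat decomposition gives an $A$-basis acting by operators $c_w\,w+(\text{lower terms})$, with $w\in W$ and $c_w$ a rational function.
\item Each $c_w$ is a product of rank one factors. Up to a unit, such a factor is determined by the poles of a Harish-Chandra $\mu$-function on one side and of an adjoint $L$-function on the other. These poles agree by hypothesis.
\item The divisors of the $c_w$ determine the algebra (Lemma \ref{lem:rigid}).
\end{enumerate}
Because of the third step we never compute a lower term or check a relation. For the Iwahori block of $\GL_2$ one has $c_s=(q-x)/(1-x)$, and the algebra is $A\oplus A\,c_s(s-1)$, the usual algebra of Demazure--Lusztig operators.

\subsection{Relation to other work}
\subsubsection{Relation to the proof of Helm, Solleveld and Xu}
The proof in \cite{HSX} is the only earlier one we know. It expresses each endomorphism algebra as a crossed product built from the Iwahori--Hecke algebra of an auxiliary unramified group. This takes an analysis of disconnected centralizers, the structure theory of \cite{Sol}, and a comparison of root data, $q$-parameters and $R$-groups. The two sides are then linked by Zhu's unipotent correspondence \cite{Zhu2}, which rests on Bezrukavnikov's equivalence, and by its compatibility with pinned automorphisms.

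None of these ingredients is used here. In particular, the Iwahori-spherical case \cite{BCHN,Zhu2} is a consequence of our argument. We take from \cite{HSX} the statements, the notion of Langlands compatibility, and the criterion in Lemma \ref{lem:criterion}.

\subsubsection{Sources of the method}
Comparing two algebras through a faithful polynomial representation and a Bruhat filtration is the method of Kazhdan--Lusztig and Ginzburg in equivariant $K$-theory \cite{KL}, \cite[Chapter 7]{CG}. Lemma \ref{lem:rigid} is modelled on the residue construction of Ginzburg, Kapranov and Vasserot \cite{GKV}.

Spectral versions of the geometric lemma appear in \cite{CCF,HM,BMK}. The weight argument we use is of the kind found in \cite{HL}, and Eberhardt \cite{Ebe} applies a similar one to Bott--Samelson varieties. The closest work to Section \ref{sec:spectral} is that of Chen \cite{Che}. He obtains a Bruhat filtration on the same components and finds the same ratio of $L$-functions in his spectral intertwining operators. He then compares these with the classical operators, assuming a categorical correspondence. Our contribution is to argue in the opposite direction: agreement up to units already produces the correspondence. We prove the spectral statements we need directly.

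\subsection{Organization of the paper}
Section \ref{sec:prelim} collects definitions and standard facts, and Section \ref{sec:rigid} proves the algebraic lemma. Sections \ref{sec:spectral} and \ref{sec:aut} compute the leading coefficients, and Section \ref{sec:compare} compares them. The functors are built in Section \ref{sec:main}. The appendix checks the hypotheses for the groups of Theorem \ref{thm:list}.

\subsection{Notation and conventions}\label{ss:notation}
Let $q$ be the residue cardinality of $F$. Parameters are Weil--Deligne pairs $(\rho,N)$, and $\Fr\in W_F$ is a Frobenius element for which the relation reads $\Ad(\rho(\Fr))N=qN$. We normalize class field theory so that $\Fr$ corresponds to a uniformizer. Remark \ref{rem:sign} treats the other normalization.

We use the same letter for an $F$-group and its $F$-points. Fix a Borel pair of $G$ over $F$, with maximal torus $T_0$. Levi and parabolic subgroups are defined over $F$ and contain $T_0$, but need not be standard. They correspond to the $W_F$-stable Levi and parabolic subgroups of $\hG$ attached to $\widehat T_0$. We form $L$-groups with a finite quotient of $W_F$, and identify $W(G,M)=N_G(M)/M$ with $N_{\hG}({}^LM)/\hM$.

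Let $\mathcal P(M)$ be the set of parabolic subgroups with Levi factor $M$, and $R(P)$ the set of reduced roots of the split centre of $M$ in $P$. A reduced root $\alpha$ determines a Levi subgroup $M_\alpha$ minimally containing $M$. Its two parabolic subgroups with Levi factor $M$ are $P_\alpha$ and $P_{-\alpha}$. We write $\delta_\alpha$ for the modulus character of $P_\alpha$, and $\fu_\alpha$ for the nilradical of the Lie algebra of $\hP_\alpha$.

Stacks, fibre products and functors are derived, except that $\Hom$, $\End$ and $\Gamma$ denote degree zero cohomology. For rational functions, $f\doteq f'$ means that $f/f'$ is a unit.

\section{Preliminaries}\label{sec:prelim}

\subsection{Derived Morita theory}\label{ss:morita}
Let $S$ be a compact object of a cocomplete $\CC$-linear stable $\infty$-category, and suppose that $\RHom(S,S)$ is a ring $E$ in degree zero. Then $-\otimes_ES$ is fully faithful on the derived category of right $E$-modules, and is an equivalence if $S$ generates. A colimit-preserving functor on $E$-modules is determined by the image $S'$ of $E$ and the algebra map $E\to\RHom(S',S')$. When the target is concentrated in degree zero, this map is an ordinary ring homomorphism. See \cite[\S4.8, \S7.1.2]{Lur}.

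\subsection{Bernstein blocks and Whittaker data}
Let $\cW_G=\mathrm{ind}_U^G\psi$, where $(U,\psi)$ is the Whittaker datum. An irreducible representation is \emph{generic} if it is a quotient of $\cW_G$. The Bernstein components of $\cW_G$ are finitely generated \cite[\S4]{BH} and projective \cite{CS}.

The Jacquet module of $\cW_G$ along a parabolic subgroup $Q$ is a Gelfand--Graev representation $\cW_L$ that depends only on the Levi factor $L$. For $Q$ opposite to a standard parabolic subgroup this is \cite[Theorem 2.2]{BH}. The general case follows by conjugating with Tits lifts for a pinning that defines $\psi$. Indeed, a Tits lift that carries one simple root to another also matches their root vectors. Frobenius reciprocity now gives
\begin{equation}\label{eq:heredity}
\Hom_G(\cW_G,i_Q^GV)\cong\Hom_L(\cW_L,V),\quad\text{naturally in }V.
\end{equation}

Fix a generic supercuspidal representation $\sigma$ of $M$. Let $Y$ be the variety of its unramified twists, and write $\sigma_y$ for the representation at $y\in Y$. Put
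\[
A=\CC[Y],\qquad K=\CC(Y),\qquad W=\mathrm{Stab}_{W(G,M)}(Y).
\]
The variety $Y$ is a torsor under a torus. The absolute value of the central character defines a $W$-equivariant map $\re:Y\to\mathfrak a^*=X^*(M)_F\otimes\RR$. The group $W$ acts faithfully on $\mathfrak a^*$, preserving a lattice and an inner product $\langle\,,\rangle$.

The representation $\Sigma=\cW_M^{[M,\sigma]}$ is a progenerator of its block, with $\End_M(\Sigma)=A$ and $\Sigma\otimes_A\CC_y\cong\sigma_y$ \cite[\S4]{BH}. For $P\in\mathcal P(M)$, the representation $\Pi_P=i_P^G\Sigma$ is a progenerator of the block $[M,\sigma]$ of $G$ \cite[VI.10.1]{Ren}. Using \eqref{eq:heredity}, we fix $A$-linear identifications
\begin{equation}\label{eq:generator}
\Hom_G(\cW_G,\Pi_P)=A .
\end{equation}
By projectivity, the fibre of this module at $y$ is $\Hom_G(\cW_G,i_P^G\sigma_y)$.

\subsection{The moduli of Langlands parameters}
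We refer to \cite{DHKM,Hel,Zhu1} for the stacks and to \cite{DG,GR} for $\IndCoh$. For a $W_F$-stable subgroup $H\subset\hG$, let $X_H$ be the stack of parameters with values in $H\rtimes W_F$. We abbreviate $X_{\hP}$ to $X_P$, and similarly for Levi subgroups. The locus where $\rho|_{I_F}$ is conjugate to a given $\nu$ is open and closed, and equals
\begin{equation}\label{eq:chart}
\{(g,N)\in\widetilde H\times\fh^\nu:\ \Ad(g)N-qN=0\}\,/\,H^\nu .
\end{equation}
Here $H^\nu$ is the centralizer of $\nu$, $\fh^\nu$ is its Lie algebra, and $\widetilde H$ is the $H^\nu$-torsor of possible values $g=\rho(\Fr)$. The equation takes values in $\fh^\nu$ and is imposed in the derived sense.

The tangent complex of $X_H$ is $C(\fh)[1]$. For a representation $V$ of $H\rtimes W_F$, the complex $C(V)$ computes Weil--Deligne cohomology. It is exact in $V$, and its terms in degrees $0,1,2$ are the bundles attached to $V^\nu$, $V^\nu\oplus V^\nu$, $V^\nu$. Where $N=0$, it is the sum of $1-g:V^\nu\to V^\nu$ in degrees $0,1$ and $q-g:V^\nu\to V^\nu$ in degrees $1,2$.

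In \eqref{eq:chart}, the two variables, the equation and the group are each modelled on $\fh^\nu$. So the adjunction formula trivializes the dualizing sheaf $\omega_{X_H}$ by the form
\begin{equation}\label{eq:vol}
\vol_H=\frac{dg\ dN}{d(\Ad(g)N-qN)\ dh}\qquad(h\in H^\nu),
\end{equation}
in which all four factors come from one volume form on $\fh^\nu$. We use it to identify $\omega_{X_H}$ with $\CO_{X_H}$.

A parameter $\phi$ for $M$ is \emph{supercuspidal} if it is semisimple, has $N=0$, and factors through no proper parabolic subgroup of ${}^LM$. Its centralizer then has identity component $Z(\hM)^{W_F,\circ}$. Fix such a $\phi$, and put $\nu=\phi|_{I_F}$ and $T=\hM^\nu$. The next lemma is well known; compare \cite[\S6]{DHKM}.

\begin{lemma}\label{lem:torus}
The group $T^\circ$ is a torus, on which $\phi(\Fr)$ acts with finite order. We have $X_M^\phi=\widetilde T/T$, where $\widetilde T$ is the union of the $T$-conjugates of $T^\circ\phi(\Fr)$. Every point of $X_M^\phi$ is an unramified twist of $\phi$, hence is supercuspidal.
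\end{lemma}

\begin{proof}
Let $g=\phi(\Fr)$. The group $(T^g)^\circ=Z(\hM)^{W_F,\circ}$ is central in the reductive group $T^\circ$. A semisimple automorphism of a nontrivial semisimple group has infinitely many fixed points \cite[\S10]{Ste}, so $T^\circ$ is a torus. Some power of $g$ lies in $T^\circ$, so $g$ acts on it with finite order. Thus $q-g$ is invertible on $\mathrm{Lie}\,T$, and the equation in \eqref{eq:chart} cuts out $N=0$. Finally $T^\circ=(T^g)^\circ\cdot(1-g)T^\circ$, so each element of $T^\circ g$ is conjugate to a central twist of $g$.
\end{proof}

The coarse space $\overline X{}_M^\phi=\mathrm{Spec}\,\CC[\widetilde T]^T$ is therefore homogeneous under the group of unramified characters $\Xnr(M)\cong(Z(\hM)^{I_F})^\circ_\Fr$.

\subsection{Langlands compatibility}
The following notions come from \cite[\S5.1]{HSX}. Let $\mu_\alpha\in K$ be the Harish-Chandra $\mu$-function of $M_\alpha$.

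\begin{definition}\label{def:compatible}
The pair $(\sigma,\phi)$ is \emph{Langlands compatible} if the following hold.
\begin{enumerate}
\item There is an $\Xnr(M)$-equivariant isomorphism $Y\cong\overline X{}_M^\phi$ taking $\sigma$ to $\phi$.
\item The stabilizer of $X_M^\phi$ in $W(G,M)$ is $W$, and this isomorphism is $W$-equivariant.
\item For each $\alpha$, it matches the poles of $\mu_\alpha$ with the parameters $\varphi$ such that $L(1,\Ad_{\hM_\alpha}\varphi)=\infty$, that is, such that $q$ is an eigenvalue of $\varphi(\Fr)$ on $\fm_\alpha^\nu$.
\end{enumerate}
\end{definition}

\begin{definition}\label{def:wgsc}
A \emph{weak generic supercuspidal correspondence} $\Phi$ consists of an injection, for each standard $M$, from generic supercuspidal representations of $M$ to conjugacy classes of supercuspidal parameters. It must be equivariant for $\Xnr(M)$ and $W(G,M)$, and each pair $(\sigma,\Phi(\sigma))$ must satisfy condition (3).
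\end{definition}

In \cite[\S1.3.2]{HSX} these maps are bijections. Injectivity and equivariance already give conditions (1) and (2).

From now on $(\sigma,\phi)$ is Langlands compatible, and we identify $\overline X{}_M^\phi$ with $Y$. The conditions persist when $G$ is replaced by a Levi subgroup containing $M$.

\section{A rigidity lemma}\label{sec:rigid}

Let $W$ act on $K$ by $w(a)(y)=a(w^{-1}y)$. These operators are linearly independent over $K$.

Let $E$ be an $A$-bimodule with a bimodule map $E\to\End_\CC(A)$. We call $E$ \emph{triangular} if it has a left basis $(T_w)_{w\in W}$ such that, for some total order on $W$,
\[
T_w\,a\in w(a)T_w+\sum_{v<w}AT_v\qquad(a\in A).
\]
The characters $a\mapsto w(a)$ are distinct, so the right action of $A$ on $K\otimes_AE$ is diagonalizable. Hence there is a unique $J_w\in T_w+\sum_{v<w}KT_v$ with $J_wa=w(a)J_w$ for all $a$. Extend the map $e\mapsto e\cdot1$ to a $K$-linear map $K\otimes_AE\to K$, and define the \emph{leading coefficients} by $c_w=J_w\cdot 1$. Then $J_w\cdot a=c_w\,w(a)$, so
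\begin{equation}\label{eq:triangular}
T_w\text{ acts on $A$ by an element of }\ c_w\,w+\sum_{v<w}Kv .
\end{equation}

\begin{lemma}\label{lem:rigid}
Let $E$ be triangular. Suppose that each $c_w$ is nonzero, and vanishes along no prime divisor that is fixed pointwise by an element of $W\setminus\{1\}$. Then $E\to\End_\CC(A)$ is injective, and its image depends only on the divisors of the $c_w$.
\end{lemma}

\begin{proof}
By \eqref{eq:triangular}, $E$ embeds as a free $A$-submodule of full rank in $\bigoplus_wKw$. Since $A$ is normal, $E$ is determined by the lattices
\[
R\otimes_AE\subset\bigoplus\nolimits_w\mathrm{Frac}(R)\,w,
\]
where $R$ runs over the completed local rings of $Y$ at prime divisors $D$.

Fix $D$, and let $W_D$ be its pointwise stabilizer. It fixes a hyperplane in $\mathfrak a^*$, so it has order at most two. An element $a\in A$ acts on the right by the diagonal matrix $(w(a))_w$. These matrices generate a finite $R$-algebra, which is a product of local rings because $R$ is complete. The coordinates $w$ and $w'$ belong to the same local factor exactly when $w(a)$ and $w'(a)$ agree on $D$ for all $a$, that is, when $w'\in W_Dw$.

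So the lattice is stable under projection onto each coset of $W_D$. Projecting $T_w$ onto the coset of $w$ does not change its leading term, so these projections again form a basis. If $W_D=1$, the lattice is therefore $\bigoplus_wRc_ww$.

Otherwise, the summand for a coset $\{w<w'\}$ has a basis
\[
c_ww,\qquad c_{w'}w'+kw .
\]
Elements of the lattice send $1$ into $R$, so $c_w\in R$ and $c_{w'}+k\in R$. By hypothesis $c_w^{-1}$ and $c_{w'}^{-1}$ lie in $R$. Thus $c_w$ is a unit, and the summand is
\[
Rw+Rc_{w'}(w'-w)=Rw+Rw'+R\,c_wc_{w'}(w'-w).
\]
The right side depends neither on $k$ nor on the order.
\end{proof}

\section{The spectral side}\label{sec:spectral}

For an ${}^LM$-subquotient $\fk$ of $\fg/\fm$, define a rational function on $Y$ by
\[
\hat c(\fk)=\frac{\det(q-g\mid\fk^\nu)}{\det(1-g\mid\fk^\nu)}\qquad(g\in\widetilde T),
\]
and put $\hat c_\alpha=\hat c(\fu_\alpha)$. Neither determinant vanishes identically, since $Z(\hM)^{W_F,\circ}$ has no zero weight on $\fg/\fm$. Let $Y^\circ\subset Y$ be the dense open set where $W$ acts freely and both determinants are nonzero for $\fk=\fg/\fm$. It is $W$-stable. A superscript $\circ$ on a stack over $Y$ denotes the preimage of $Y^\circ$.

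\subsection{Geometry of the components}
Fix $P\in\mathcal P(M)$ and a cocharacter $\lambda$ of $Z(\hM)^{W_F}$ with positive weights on the unipotent radical $\hU$ of $\hP$. Consider a group $H=\hM\ltimes V$, where $V\subset\hU$ is normalized by ${}^LM$. Let $X_H^\phi$ be the preimage of $X_M^\phi$ in $X_H$. All lifts of $\nu$ to $H\rtimes W_F$ are $V$-conjugate, because their images are finite and $V$ is unipotent. So $X_H^\phi$ is given by \eqref{eq:chart}, with $H^\nu=T\ltimes V^\nu$ and $g\in V^\nu\widetilde T$.

\begin{lemma}\label{lem:weights}
We have $\RG(X_H^\phi,\CO)=A$. If $B$ is a representation of $H^\nu$ on which $\lambda$ has only negative weights, then the associated bundle on $X_H^\phi$ has no cohomology.
\end{lemma}

\begin{proof}
Use the Koszul complex for the equation and the Chevalley--Eilenberg complex for $V^\nu$. The cohomology of the bundle attached to $B$ is computed by the $T$-invariants in
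\[
\CC[\widetilde T]\otimes\CC[V^\nu]\otimes\Sym(\fh^\nu)^*\otimes\Lambda(\fh^\nu)^*\otimes\Lambda(\fv^\nu)^*\otimes B .
\]
The cocharacter $\lambda$ takes values in $T$, and has weights $\le0$ on every factor except $B$. This proves the second claim. For trivial $B$, the weight zero part is the complex for $V=1$, and $\RG(X_M^\phi,\CO)=A$ by Lemma \ref{lem:torus}.
\end{proof}

\begin{lemma}\label{lem:jacobian}
The map $X_M^\circ\to X_H^\circ$ is an isomorphism. For $H'=\hP$ or $\hG$, the map $f:X_H^\circ\to X_{H'}$ is \'etale, and
\[
\vol_H=j\cdot f^*\vol_{H'}\quad\text{with}\quad j\doteq\hat c(\fh'/\fh).
\]
\end{lemma}

\begin{proof}
Over $Y^\circ$ the operator $q-g$ is invertible on $\fh^\nu$, so the equation cuts out $N=0$. Also $1-g$ is invertible on $\fv^\nu$. By induction along the central series of $V^\nu$, the conjugation map $V^\nu\times\widetilde T\to V^\nu\widetilde T$ is then an isomorphism over $Y^\circ$. This proves the first claim.

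We may now work at points of $X_M^\circ$. Write $\fh'=\fh\oplus\fk$ as an ${}^LM$-module. The complex $C(\fk)$ is acyclic at these points, so $f$ is \'etale. In the directions $\fk^\nu$, the equation has differential $(g-q)\,dN$, and the group acts by $dg=(1-g)\,dh$. Substituting in \eqref{eq:vol} shows that $f^*\vol_{H'}$ is $\hat c(\fk)^{-1}\vol_H$, up to a unit of $A$.
\end{proof}

\begin{lemma}\label{lem:closure}
The closure of every point of $X_G^\phi$ meets the image of $X_M^\phi$.
\end{lemma}

\begin{proof}
Represent the point by $(g,N)$ with $g\in(\hG^\nu)^\circ\phi(\Fr)$. Some power $g^n$ lies in $\hG^\nu$. Conjugation by $g^{-n}$ fixes $g$ and divides $N$ by $q^n$, so we may assume $N=0$.

By \cite[Theorem 7.2]{Ste}, $g$ normalizes a Borel subgroup of $(\hG^\nu)^\circ$. The parabolic subgroup $T^\circ\hU^\nu$ defined by $\lambda$ is a Borel subgroup, by Lemma \ref{lem:torus}. After conjugation we may assume that $g$ normalizes this one. Then $g\in\hU^\nu T^\circ\phi(\Fr)$, and conjugation by $\lambda(t)$ with $t\to0$ removes the first factor.
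\end{proof}

\subsection{Morphisms between coherent Springer sheaves}
The map $\pi:X_P^\phi\to X_G^\phi$ is proper and its source is quasi-smooth. So the \emph{coherent Springer sheaf} $\CS_P=\pi_*\CO=\pi_*\omega$ is a compact object of $\IndCoh(X_G^\phi)$. The ring $A$ acts on it, and $\Hom(\CO,\CS_P)=A$ by Lemma \ref{lem:weights}. For $P'\in\mathcal P(M)$, taking global sections therefore gives a bimodule map $\Hom(\CS_{P'},\CS_P)\to\End_\CC(A)$.

We will use the filtration of local cohomology by infinitesimal neighbourhoods \cite[Vol.~II, Chapter 9, \S5]{GR}. If $i:S\to Z$ is a closed immersion with perfect normal complex $\mathcal N$, then the local cohomology of $\omega_Z$ along $S$ has an exhaustive increasing filtration with graded pieces
\begin{equation}\label{eq:adic}
i_*(\Sym^k\mathcal N\otimes\omega_S),\qquad k\ge0 .
\end{equation}

\begin{prop}\label{prop:spectral}
The complex $\RHom(\CS_{P'},\CS_P)$ is concentrated in degree zero. It is a triangular bimodule, with leading coefficients
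\[
c_w\doteq\prod_{\alpha\in R(P)\setminus R(wP')}\hat c_\alpha .
\]
\end{prop}

\begin{proof}
Let $\CZ=X_P^\phi\times_{X_G}X_{P'}^\phi$, with first projection $p$. Adjunction and base change give
\[
\RHom(\CS_{P'},\CS_P)=\RHom(\CO,\pi'^{\,!}\pi_*\omega)=\RG(\CZ,\omega_\CZ).
\]
The left and right actions of $A$ come from the first and second projections. The map $e\mapsto e\cdot 1$ becomes the trace $\Gamma(\CZ,\omega)\to\Gamma(X_P^\phi,\omega)=A\,\vol_{\hP}$ along the proper map $p$.

\emph{The strata.} Stratify $\CZ$ by the relative position of the two parabolic reductions, which is an element of $\hP\backslash\hG/\hP'$. A double coset that occurs is $W_F$-stable, so it has a representative $w\in N_{\hG}(\widehat T_0)^{W_F}$. Put $H_w=\hP\cap w\hP'w^{-1}$. Up to derived structure, the stratum is the part of $X_{H_w}$ that lies over $X_M^\phi$ under both projections.

The image of $H_w$ in $\hM$ is the parabolic subgroup $\hM\cap w\hP'w^{-1}$. All points of $X_M^\phi$ are supercuspidal, so the stratum is empty unless $w$ normalizes $\hM$. In that case the two projections to $X_M$ differ by $w$, which forces $w\in W$. Hence the strata are the images of the locally closed immersions
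\[
X_{H_w}^\phi\longrightarrow\CZ\qquad(w\in W),
\]
and each $H_w$ has the form $\hM\ltimes V$ considered above. On the stratum $w$, the right action of $a$ is the left action of $w(a)$.

\emph{Their contributions.} Let $\fn_w=\fg/(\fp+w\fp')$. The exact sequence
\[
0\to\fh_w\to\fp\oplus w\fp'\to\fg\to\fn_w\to0
\]
shows that the stratum has normal complex $C(\fn_w)$. Since $\fn_w$ is a quotient of $\fg/\fp$, its $\lambda$-weights are negative. For $k>0$, the complex $\Sym^kC(\fn_w)$ is thus a finite extension of shifts of bundles with negative weights, and it has no cohomology by Lemma \ref{lem:weights}.

Cohomology commutes with colimits in $\IndCoh$, so only the term $k=0$ of \eqref{eq:adic} contributes. The cohomology of $\omega_\CZ$ with supports in the stratum is therefore $\RG(X_{H_w}^\phi,\omega)=A\,\vol_{H_w}$, in degree zero. Order $W$ so that each initial union of strata is closed. The filtration by supports shows that $\RG(\CZ,\omega_\CZ)$ lies in degree zero and is triangular, with $T_w$ lifting $\vol_{H_w}$.

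\emph{The leading coefficients.} The strata of $\CZ^\circ=p^{-1}(X_P^\circ)$ lie over disjoint graphs in $Y^\circ\times Y$, so each is closed. We can therefore push $\vol_{H_w}$ forward to a section of $\omega_{\CZ^\circ}$. This section has leading term $T_w$ and is an eigenvector for the right action of $A$, so it is $J_w$. Thus $J_w\cdot1$ is the trace of $\vol_{H_w}$ along $X_{H_w}^\circ\to X_P^\circ$. By Lemma \ref{lem:jacobian} this map is an isomorphism, and $c_w\doteq\hat c(\fp/\fh_w)$. Finally, $\fp/\fh_w$ is the sum of the $\fu_\alpha$ with $\alpha\in R(P)\setminus R(wP')$.
\end{proof}

\subsection{The rank one factors}
For real numbers $a,b\ge1$ put
\[
f_{a,b}(x)=\frac{(a-x)(b+x)}{1-x^2}.
\]
An \emph{$\alpha$-coordinate} is a unit $x\in A^\times$ such that, for some $\kappa>0$, we have $x(\delta_\alpha^ry)=e^{-\kappa r}x(y)$ for all $r\in\RR$ and $y\in Y$.

\begin{lemma}\label{lem:spectral-one}
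There are $a,b\ge1$ and an $\alpha$-coordinate $x$ such that $\hat c_{\pm\alpha}=f_{a,b}(x^{\pm1})$. The zeros of $\hat c_\alpha\hat c_{-\alpha}$ are the parameters $\varphi$ with $L(1,\Ad_{\hM_\alpha}\varphi)=\infty$.
\end{lemma}

\begin{proof}
If $\fu_\alpha^\nu=0$, take $a=b=1$ and any $x$. Otherwise $\fu_\alpha^\nu$ is the nilradical of a Borel subalgebra of $\fm_\alpha^\nu$, with maximal torus $T^\circ$. The number of orbits of $g$ on the simple roots is at most
\[
\dim Z(\hM)^{W_F}-\dim Z(\hM_\alpha)^{W_F}=1 .
\]
So $g$ is transitive on the Dynkin diagram, which must have type $A_1^d$ or $A_2^d$.

In type $A_1^d$, let $x$ be the scalar by which $g^d$ acts on a simple root line. Then $\det(z-g\mid\fu_\alpha^\nu)=z^d-x$, and $(a,b)=(q^d,1)$. In type $A_2^d$, choose simple root vectors of one factor with $g^de_1=e_2$ and $g^de_2=xe_1$. Then $g^d$ acts on $[e_1,e_2]$ by $-x$. The determinant is $(z^{2d}-x)(z^d+x)$, and $(a,b)=(q^{2d},q^d)$. In both cases $\pm x$ is a coefficient of the characteristic polynomial, so $x$ is a function on $Y$. Passing to the dual space $\fu_{-\alpha}^\nu$ inverts $x$.

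Write $\delta_\alpha=|\xi|$ with $\xi\in X^*(M)_F$. As a cocharacter of $Z(\hM)$, $\xi$ has positive weights on $\fu_\alpha$. Twisting by $\delta_\alpha^r$ multiplies $g$ by $\xi(q^{-r})$, so $x$ is an $\alpha$-coordinate. The last claim follows from the formulas, since $q$ is not an eigenvalue of $g$ on $\mathrm{Lie}\,T$.
\end{proof}

\section{The automorphic side}\label{sec:aut}

Let $J_{P|P'}\in K\otimes_A\Hom_G(\Pi_{P'},\Pi_P)$ be the standard intertwining operator \cite[IV.1]{Wal}. Under \eqref{eq:generator} it acts as multiplication by an element of $K$. Let $c_\alpha$ be this element for the operator $J_{P_\alpha|P_{-\alpha}}$ of $M_\alpha$.

\subsection{The rank one factors}
We use three classical facts about induction from $M$ to $M_\alpha$.
\begin{itemize}
\item[(F1)] There are $a,b\ge1$ and an $\alpha$-coordinate $x$, with $\log|x|$ a negative multiple of $\langle\re(\cdot),\alpha\rangle$, such that $\mu_\alpha^{-1}\doteq f_{a,b}(x)f_{a,b}(x^{-1})$. If $\mu_\alpha$ is not constant, then $W$ contains the reflection $s_\alpha$. This is due to Harish-Chandra and Silberger \cite{Sil}; see \cite[\S1]{Hei2}.
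\item[(F2)] The composite of $J_{P_\alpha|P_{-\alpha}}$ and $J_{P_{-\alpha}|P_\alpha}$ is $\mu_\alpha^{-1}$, up to a constant. Their poles are simple and lie at the zeros of $\mu_\alpha$. At all other points they are nonzero. See \cite[IV.1, V.2]{Wal} and \cite[\S1]{Hei2}.
\item[(F3)] If a standard module of $M_\alpha$ induced from a supercuspidal representation of $M$ is reducible, then its Langlands quotient is not generic. See \cite[Theorem 8.1]{Sha2}, and \cite{dCHL} in positive characteristic.
\end{itemize}

\begin{lemma}\label{lem:aut-one}
With the notation of \textup{(F1)}, $c_\alpha\doteq f_{a,b}(x)$.
\end{lemma}

\begin{proof}
By (F2) we have $c_\alpha c_{-\alpha}\doteq\mu_\alpha^{-1}$. The zeros of $\mu_\alpha$ are double, so both factors have a simple pole along each of them. Elsewhere both factors are regular. The poles of $\mu_\alpha$ are simple, so exactly one factor vanishes along each of them, to order one. There are no other zeros.

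It remains to see which factor vanishes at a pole $y$ of $\mu_\alpha$. Suppose $|x(y)|>1$. Then $i_{P_{-\alpha}}^{M_\alpha}\sigma_y$ is a standard module. It is reducible, since the two nonzero intertwining operators compose to zero. The image of $J_{P_\alpha|P_{-\alpha}}$ is its Langlands quotient, so $c_\alpha(y)=0$ by (F3). By symmetry, $c_{-\alpha}(y)=0$ if $|x(y)|<1$.
\end{proof}

\subsection{Morphisms between progenerators}
\begin{prop}\label{prop:aut}
The bimodule $\Hom_G(\Pi_{P'},\Pi_P)$, acting on $A$ through \eqref{eq:generator}, is triangular with leading coefficients
\[
c_w\doteq\prod_{\alpha\in R(P)\setminus R(wP')}c_\alpha .
\]
\end{prop}

\begin{proof}
The bimodule equals $\Hom_M(r_P^Gi_{P'}^G\Sigma,\Sigma)$, where $r_P^G$ is the Jacquet functor. By the geometric lemma \cite[2.12]{BZ}, $r_P^Gi_{P'}^G\Sigma$ has a functorial filtration with graded pieces $w\Sigma$ for $w\in W(G,M)$. These are projective. For $w\notin W$ they lie in other blocks. For $w\in W$ we have $w\Sigma\cong\Sigma$, since $w\cW_M\cong\cW_M$. So the bimodule is triangular, with $T_w$ lifting an isomorphism $w\Sigma\cong\Sigma$.

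This isomorphism, together with translation by $w$, gives an isomorphism $t_w:\Pi_{P'}\to\Pi_{wP'}$ with $t_wa=w(a)t_w$. The operator $J_{P|wP'}\circ t_w$ is an eigenvector for the right action of $A$. Evaluated at the identity, it is the integral over the cell $P'w^{-1}P$. It kills functions supported away from the closure of this cell, and the same integral identifies the graded piece with $w\Sigma$ in the geometric lemma; compare the proof of \cite[Th\'eor\`eme IV.1.1]{Wal}. Hence $J_w=J_{P|wP'}\circ t_w$, up to a constant.

Being an isomorphism, $t_w$ sends $1\in A$ to a unit. The operator $J_{P|wP'}$ is a composite of operators induced from the $J_{P_\alpha|P_{-\alpha}}$, one for each $\alpha\in R(P)\setminus R(wP')$ \cite[IV.1, IV.3]{Wal}. By \eqref{eq:heredity}, each of these acts by $c_\alpha$ up to a unit.
\end{proof}

\section{Comparison of the two sides}\label{sec:compare}

\subsection{Comparison of endomorphism algebras}
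\begin{lemma}\label{lem:equal}
For every reduced root $\alpha$ we have $c_\alpha\doteq\hat c_\alpha$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:spectral-one} and \ref{lem:aut-one}, each function is a unit times some $f_{a,b}(x)$, with $x$ an $\alpha$-coordinate. By Definition \ref{def:compatible}(3), the zero set $S$ of $f_{a,b}(x)f_{a,b}(x^{-1})$ is the same for both. The zeros and poles of $f_{a,b}(x)$ are simple, so it suffices to locate them in terms of $S$.

Along a line $r\mapsto\delta_\alpha^ry$, the coordinate $x$ runs through an open ray in $\CC^\times$ towards $0$. If the line misses $S$, then $f_{a,b}(x)$ has no zero or pole on it. Otherwise it meets $S$ at two points $r_1<r_2$. Then the only zero of $f_{a,b}(x)$ on the line is $r_1$, and the only pole is $(r_1+r_2)/2$.
\end{proof}

\begin{thm}\label{thm:compare}
For all $P,P'\in\mathcal P(M)$, the maps
\[
\Hom_G(\Pi_{P'},\Pi_P)\longrightarrow\End_\CC(A)\longleftarrow\Hom(\CS_{P'},\CS_P)
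\]
are injective and have the same image.
\end{thm}

\begin{proof}
By Propositions \ref{prop:spectral} and \ref{prop:aut} and Lemma \ref{lem:equal}, both bimodules are triangular, with the same leading coefficients up to units. Let $D$ be a prime divisor along which some $c_\alpha$ vanishes. On $D$, the function $|x|$ of (F1) is a constant greater than $1$. So $\re(D)$ is an affine hyperplane that misses the origin, and it spans $\mathfrak a^*$. An element of $W$ fixing $D$ pointwise is therefore trivial, and Lemma \ref{lem:rigid} applies.
\end{proof}

\subsection{The structure sheaf}
\begin{prop}\label{prop:summand}
The sheaf $\CO_{X_G^\phi}$ is a direct summand of $\CS_P$.
\end{prop}

\begin{proof}
For $a\in A$, let $\tau(a)$ be the composite
\[
\CO\xrightarrow{\ a\ }\CS_P=\pi_*\omega\xrightarrow{\ \mathrm{trace}\ }\omega=\CO .
\]
It is a function on $X_G^\phi$. By Lemma \ref{lem:closure}, it is invertible if its pullback to $X_M^\phi$ is $1$. We look for such an $a$.

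By Lemma \ref{lem:jacobian}, $\pi$ is \'etale on $X_P^\circ$, and there $\vol_{\hP}=j\,\pi^*\vol_{\hG}$ with $j\doteq\prod_{\alpha\notin R(P)}\hat c_\alpha$. Let $\varphi\in X_M^\circ$. The description of $\CZ^\circ$ in the proof of Proposition \ref{prop:spectral}, for $P'=P$, shows that the fibre of $\pi$ over $\varphi$ consists of the points $w^{-1}\varphi$ for $w\in W$. So $\pi$ is finite \'etale over a neighbourhood of $\varphi$, and
\[
\tau(a)|_{X_M^\phi}=\sum_{w\in W}w(aj).
\]

Write $j=f/h$ in lowest terms in the factorial ring $A$, and take $a=bh$. The sums $\sum_ww(bf)$, for $b\in A$, form an ideal of $A^W$. We must show that this ideal has no zero. It suffices to find, in each $W$-orbit, a point $y$ with $f(y)\ne0$. For then we can take $b$ equal to $1$ at $y$ and to $0$ on the rest of the orbit.

Choose $\xi\in\mathfrak a^*$ with $\langle\xi,\alpha\rangle>0$ for all $\alpha\notin R(P)$, and let $y$ maximize $\langle\re(y),\xi\rangle$ on the orbit. Suppose that $\alpha\notin R(P)$ and that $\hat c_\alpha\doteq c_\alpha$ is not a unit. Then $s_\alpha\in W$ by (F1), and maximality gives $\langle\re(y),\alpha\rangle\ge0$. But $\langle\re(\cdot),\alpha\rangle<0$ on the zero divisor of $c_\alpha$, by Lemma \ref{lem:aut-one}. Hence $f(y)\ne0$.
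\end{proof}

\section{Main results}\label{sec:main}

\subsection{Construction of the functor}
\begin{proof}[Proof of Theorem \ref{thm:block}]
The preceding sections apply to each Levi subgroup containing $M$. So it suffices to construct $\LLC_G$, prove (1) for $G$, and prove (2) for $L'=G$.

Put $\Pi=\bigoplus_P\Pi_P$ and $\CS=\bigoplus_P\CS_P$, with $P$ running over $\mathcal P(M)$. Theorem \ref{thm:compare} identifies $\End_G(\Pi)$ and $\End(\CS)$ with one algebra $\mathcal E$ of operators on $\bigoplus_PA$. Both objects are compact and have no self-extensions in nonzero degrees, and $\Pi$ generates the block. By \S\ref{ss:morita}, the functor
\[
\LLC_G(V)=\RHom_G(\Pi,V)\otimes_{\mathcal E}\CS
\]
is fully faithful and sends $\Pi_P$ to $\CS_P$. Changing the generators in \eqref{eq:generator} changes the identification of the two algebras by an inner automorphism. So the functor does not depend on them, up to isomorphism.

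\emph{Whittaker data.} By construction, there are isomorphisms of left $\mathcal E$-modules
\[
\Hom\big(\LLC_G(\cW_G^{[M,\sigma]}),\CS\big)=\Hom_G(\cW_G,\Pi)=\bigoplus\nolimits_PA=\Hom(\CO,\CS).
\]
The representation $\cW_G^{[M,\sigma]}$ is finitely generated and projective, so its image is a summand of some $\CS^n$. So is $\CO$, by Proposition \ref{prop:summand}. On such summands, the functor $\Hom(-,\CS)$ to left $\mathcal E$-modules is fully faithful. This proves (1).

\emph{Parabolic induction.} Choose $P\in\mathcal P(M)$ inside $Q$, and let $P_L=P\cap L$. Then $i_Q^G\Pi_{P_L}=\Pi_P$. Since $X_P=X_Q\times_{X_L}X_{P_L}$, base change gives an $A$-linear isomorphism $\Eis_Q\CS_{P_L}=\CS_P$. So both $\LLC_G\circ i_Q^G$ and $\Eis_Q\circ\LLC_L$ send $\Pi_{P_L}$ to $\CS_P$. By \S\ref{ss:morita}, it remains to compare two ring homomorphisms
\[
\End_L(\Pi_{P_L})\longrightarrow\End(\CS_P)\subset\End_\CC(A).
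\]

We may choose the generators for $P_L$ and $P$ to correspond under \eqref{eq:heredity}. By naturality, the first homomorphism is then the given action of $\End_L(\Pi_{P_L})$ on $A$. For the second, use the natural pullback map $\Gamma(X_L,\mathcal F)\to\Gamma(X_G,\Eis_Q\mathcal F)$. For $\mathcal F=\CS_{P_L}$ it is the identity of $A$, so the second homomorphism is also the given action. This proves (2).
\end{proof}

\subsection{The generic categorical correspondence}
Let $\Rep(L)^{\mathrm{gen}}$ be the product of the generic blocks of $\Rep(L)$.

\begin{thm}\label{thm:global}
Suppose that $G$ has a weak generic supercuspidal correspondence $\Phi$. Then there are fully faithful functors $\LLC_L:\Rep(L)^{\mathrm{gen}}\to\IndCoh(X_L)$ that intertwine parabolic induction with $\Eis$. The functor $\LLC_L$ sends $\cW_L$ to the structure sheaf of the union of the components $X_L^{\Phi(\sigma)}$. This union is $X_L$ when $\Phi$ is bijective.
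\end{thm}

\begin{proof}
Keep $\Phi$ on one Levi subgroup in each conjugacy class, and transport it to the others by the Weyl group. This is well defined by $W(G,M)$-equivariance. For each generic block $[M,\sigma]$ of $L$, take the functor just constructed from $(\sigma,\Phi(\sigma))$.

The construction treats all $P\in\mathcal P(M)$ alike, and inner automorphisms act trivially on both categories. So conjugating $(M,\sigma,\Phi(\sigma))$ by the Weyl group of $L$ does not change the functor. Neither does an unramified twist. The functor thus depends only on the block, and Theorem \ref{thm:block}(2) applies to every generic block of every $L$.

Semisimple parameters are closed points, so by Lemma \ref{lem:closure} those in $X_L^\phi$ come from $X_M^\phi$. The minimal Levi subgroups through which a semisimple parameter factors are conjugate under its centralizer \cite[Proposition 3.6]{Bor}. So the components of $X_L$ correspond to the pairs $(M,\phi)$ with $\phi$ supercuspidal, up to twisting and conjugation. Since $\Phi$ is injective and equivariant, distinct blocks go to distinct components. Every component occurs if $\Phi$ is bijective. The product of the functors therefore has the stated properties.
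\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:list}]
By Appendix \ref{app}, each group in the list has a weak generic supercuspidal correspondence. Apply Theorems \ref{thm:block} and \ref{thm:global}.
\end{proof}

\begin{remark}[The other normalization]\label{rem:sign}
Suppose instead that $\Fr^{-1}$ corresponds to a uniformizer. This is what one gets by combining the geometric normalization of reciprocity, chosen in \cite{HSX}, with the usual norm on $W_F$.

Let $C$ be a $W_F$-equivariant Chevalley automorphism of $\hG$ that inverts $\widehat T_0$. It preserves each Levi subgroup, inverts its centre, and exchanges opposite parabolic subgroups. It acts trivially on the Weyl group and preserves adjoint $L$-functions. So $(\sigma,\phi)$ is Langlands compatible in that normalization exactly when $(\sigma,C\phi)$ is compatible in ours.

Conjecture \ref{conj} does not refer to reciprocity, so it holds on the generic blocks as stated in either case. Only the label of the target component changes, from $\phi$ to $C\phi$. Applying $C_*$ restores the label $\phi$ and replaces $\Eis_Q$ by $\Eis_{\overline Q}$, which is the form of the conjecture in \cite{Hel,HM}.
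\end{remark}

\appendix

\section{Compatibility for the classical correspondences}\label{app}

We check Definition \ref{def:wgsc} for the groups of Theorem \ref{thm:list}. By Remark \ref{rem:sign}, either normalization may be used.

\subsection{Groups of type $A$}
For $\GL_n$, the local Langlands correspondence gives equivariant bijections for all Levi subgroups, and every supercuspidal representation is generic. Suppose that $M_\alpha$ merges the factors carrying $\sigma_i$ and $\sigma_j$. Then $\mu_\alpha$ has a pole exactly when $\sigma_i\cong\sigma_j\otimes|\det|^{\pm1}$ \cite{BZ}. By Schur's lemma, this is also the condition for the adjoint $L$-function to have a pole at $1$.

For $\PGL_n$, restrict to representations trivial on the centre of $\GL_n$ and to parameters of determinant one.

For $\SL_n$, each supercuspidal representation of a Levi subgroup $M\subset\GL_n$ has exactly one generic constituent on $M\cap\SL_n$. This identifies the generic supercuspidal representations of $M\cap\SL_n$ with the supercuspidal representations of $M$ modulo twists by $\chi\circ\det$ \cite{GK}. Parameters into $\hM/\CC^\times$ lift to $\hM$ by Tate's theorem, uniquely up to the same twists. So we again obtain equivariant bijections.

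In both cases the $\mu$-functions are those of $\GL_n$. The adjoint representation loses only a trivial summand, so condition (3) is inherited.

\subsection{Classical groups and general spin groups}
The next criterion is the generic case of one in \cite[Appendix A]{HSX}. Only trivial enhancements occur in this case, which allows a direct proof.

\begin{lemma}\label{lem:criterion}
Suppose given, for each Levi subgroup $L$ of $G$, a bijection $\pi\mapsto(\rho_\pi,N_\pi,\epsilon_\pi)$ from irreducible representations to relevant enhanced parameters, such that:
\begin{enumerate}
\item[(i)] essentially square-integrable representations correspond to discrete parameters;
\item[(ii)] on these representations, the bijections commute with the cuspidal support maps;
\item[(iii)] on supercuspidal representations, they are equivariant for $\Xnr(L)$ and $W(G,L)$;
\item[(iv)] generic supercuspidal representations have trivial enhancement.
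\end{enumerate}
Then $\sigma\mapsto\rho_\sigma$ is a weak generic supercuspidal correspondence.
\end{lemma}

\begin{proof}
We use two properties of the cuspidal support of an enhanced parameter \cite[\S7]{AMS1}. It preserves the conjugacy class of $\rho$. And it sends $(\rho,N,1)$ to $(\rho,0,1)$, viewed in a minimal Levi subgroup through which $\rho$ factors, because constant local systems occur in the ordinary Springer correspondence.

By (ii) and (iv), a generic supercuspidal representation $\sigma$ of $M$ therefore has parameter $(\rho_\sigma,0,1)$ with $\rho_\sigma$ supercuspidal. The map $\sigma\mapsto\rho_\sigma$ is injective, and it is equivariant by (iii).

Next, $\mu_\alpha(\sigma)=\infty$ if and only if $\sigma$ is the cuspidal support of an essentially square-integrable representation of $M_\alpha$ \cite[Corollaire 8.7]{Hei1}. Such a representation has a discrete parameter $(\rho_\sigma,N)$. Here $N\ne0$, since $\rho_\sigma$ factors through ${}^LM$. So $q$ is an eigenvalue of $\rho_\sigma(\Fr)$ on $\fm_\alpha^\nu$.

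Conversely, let $N\ne0$ be an eigenvector with eigenvalue $q$. Suppose that $(\rho_\sigma,N)$ factors through a proper Levi subgroup of ${}^LM_\alpha$. That subgroup is minimal for $\rho_\sigma$ by \cite[Proposition 3.6]{Bor}, so Lemma \ref{lem:torus} gives $N=0$, a contradiction. Hence $(\rho_\sigma,N,1)$ is discrete. By (i) and (ii), it corresponds to an essentially square-integrable representation with cuspidal support $\sigma$.
\end{proof}

For the unitary, symplectic, special orthogonal and general spin groups, we use the same classical input as \cite{HSX}: the correspondence of Arthur, Mok and M\oe glin, in the form given by Aubert, Moussaoui and Solleveld \cite{AMS2}. It is bijective over $p$-adic fields and satisfies (i)--(iii). Property (iv) is its Whittaker normalization. Lemma \ref{lem:criterion} also applies in positive characteristic wherever such a correspondence is available.

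\subsection{The group $G_2$}
For $M=G$, use the bijection of Harris, Khare and Thorne \cite{HKT} between generic supercuspidal representations and supercuspidal parameters. The remaining conditions are empty. For $M=T_0$, use class field theory. Each $M_\alpha$ is then isomorphic to $\GL_2$, which was treated above.

For $M\cong\GL_2$, use the correspondence for $\GL_2$. It is equivariant, because the nontrivial element of $W(G,M)$ acts by the contragredient on both sides. By \cite[Corollary 3.6]{Sha2}, $\mu_\alpha$ is a unit times the product of the Langlands--Shahidi $\gamma$-factors at $0$ of the constituents of $\fg/\fm$. Up to duals, these constituents are characters, twists of the standard representation, and $\Sym^3\otimes\det^{-1}$. The last has $\gamma$-factor $\gamma(s,\sigma\times\Ad\,\sigma)/\gamma(s,\sigma)$, where $\Ad\,\sigma$ is the Gelbart--Jacquet lift \cite{Sha1}, \cite[\S8]{Sha2}. So all the factors agree with the Artin factors. Hence $\mu_\alpha^{-1}\doteq\hat c_\alpha\hat c_{-\alpha}$. Condition (3) now follows from Lemma \ref{lem:spectral-one}, whose proof involves only $\phi$.

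\end{document}
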